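\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\J}{\mathsf{L}}
\newcommand{\dd}{\boldsymbol{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kc}{\circ^{\mathsf{T}}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\ax}[1]{\textup{\textbf{[C$\dd$.#1]}}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{The Kleisli Theorem for\\ Cartesian Difference Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Kleisli Theorem for Cartesian Difference Categories}
\subtitle{A Short Proof}
\institute{}
\maketitle

\begin{abstract}
Cartesian difference categories give a single set of axioms for directional
derivatives and finite differences. Alvarez-Picallo and Lemay proved that the
tangent bundle functor of such a category is a monad, and that its Kleisli
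category inherits the Cartesian difference structure. Their argument develops a
theory of linear maps and then calculates the axioms one at a time. In this
paper, we give a short and self-contained proof of the same theorem. We build
the monad from its extension operator, which takes only first derivatives. We
then show that every axiom of the Kleisli category other than the chain rule is
already an instance of that axiom in the base category. The chain rule takes one
second-order calculation, and the symmetry used there is also necessary.
\end{abstract}

\section{Introduction}

Blute, Cockett and Seely axiomatized the directional derivative by means of
Cartesian differential categories \cite{bcs}. Finite differences fall outside
that framework, since $f(x+y)-f(x)$ is rarely additive in $y$. Drawing on change
actions \cite{apo}, Alvarez-Picallo and Lemay brought the two calculi together
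in Cartesian difference categories \cite{report,journal}. Their report
\cite{report} culminates in the following theorem: \emph{the tangent bundle
functor $\T$ of a Cartesian difference category $\X$ is a monad, and the Kleisli
category $\X_\T$, with the sum, infinitesimal extension and difference
combinator of $\X$, is a Cartesian difference category.}\footnote{This is the
corrected statement. As explained in \cite{report,journal}, the conference
version proposed a different structure on $\X_\T$, which fails one of the
axioms.}

The proofs we know at this generality are those of \cite{report} and of its
journal version \cite{journal}. They start from the multiplication $\mu$, which
must be shown to be natural, and to be associative on $\T^3(A)\cong A^8$. The
eight axioms are then verified separately in $\X_\T$. This relies on the
properties of linear maps, on an identity which exchanges $\T$ with the
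difference combinator, and on an equivalent reformulation of the two
second-order axioms.

More is known in the differential case. There the monad is due to Manzyuk
\cite{manzyuk} and to Cockett and Cruttwell \cite{cc}, and Lanfranchi treats its
Kleisli category in the setting of tangent categories
\cite[Proposition 2.14]{lanfranchi}. The work closest to ours is Lemay's theorem
that differential combinators lift to the Kleisli categories of Cartesian
differential monads \cite{lemay}. It does not cover difference combinators, and
its hypotheses are checked for $\T$ by reference to \cite{journal}. We borrow
two things from \cite{lemay}: writing the axioms with projections in place of
variables, and the fact that the inclusion into the Kleisli category preserves
the structure.

In this work we shorten the proof in two ways. In Section \ref{sec:monad}, we
take the formula for Kleisli composition, which \cite{report} derives from the
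monad, as the definition. A single two-step calculation with first derivatives
then replaces both the naturality and the associativity of $\mu$. In Section
\ref{sec:kleisli}, we observe that the variables in the axioms may be taken to
be projections, and that Kleisli precomposition with anything built from
projections is ordinary precomposition. This settles four axioms at once,
including both second-order ones. Three more are immediate, so only the chain
rule has to be calculated. Linear maps, third derivatives and calculations on
$\T^3(A)$ play no part. The definitions are recalled in Section \ref{sec:cdc},
and no result of \cite{report,journal} is assumed. Section \ref{sec:sharp},
which is not needed for the theorem, shows that the symmetry behind the chain
rule cannot be dropped.

\section{Cartesian Difference Categories}\label{sec:cdc}

In this section we fix notation and recall the definitions. Motivation and
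examples may be found in \cite{report,journal}.

\subsection{Left Additive Structure and Infinitesimal Extensions}

We write $\pi_0,\pi_1$ for projections, $\pair{-}{-}$ for pairing, and
$!_A:A\to\top$ for the map to the terminal object.

\begin{definition}
A \textbf{Cartesian left additive category} \cite{bcs} is a category with chosen
finite products and a commutative monoid structure on each hom-set, such that
\[
(f+g)\circ h=f\circ h+g\circ h,\qquad 0\circ h=0,
\]
\[
\pi_i\circ(f+g)=\pi_i\circ f+\pi_i\circ g,\qquad \pi_i\circ 0=0 .
\]
An \textbf{infinitesimal extension} \cite{report} on it consists of a monoid
endomorphism $\eps$ of each hom-set, such that
$\eps(g\circ f)=\eps(g)\circ f$ and $\eps(\pi_i)=\pi_i\circ\eps(1)$.
\end{definition}

Thus $+$, $0$ and $\eps$ commute with precomposition. They are also computed
componentwise on maps into a product. For $+$ and $0$ this is part of the
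definition, and for $\eps$ we have
$\pi_i\circ\eps(f)=\pi_i\circ\eps(1)\circ f=\eps(\pi_i\circ f)$. We use these
facts without comment. Setting $x\oplus y=x+\eps(y)$, we also have
\[
x\oplus 0=x,\qquad x\oplus(y+z)=(x\oplus y)\oplus z .
\]
The letters $x,y,z,w$ stand for arbitrary maps with a common domain. We
abbreviate $f\circ x$ to $f(x)$ and $\pair{x}{y}$ to $(x,y)$. An equation
$f(x,y)=g(x,y)$ for all $x,y$ gives $f=g$, on taking $x=\pi_0$ and $y=\pi_1$.

\subsection{Difference Combinators}

\begin{definition}
A \textbf{Cartesian difference category} \cite{report} is a Cartesian left
additive category with an infinitesimal extension $\eps$ and a
\textbf{difference combinator} $\dd$. The latter sends each $f:A\to B$ to a map
$\dd[f]:A\times A\to B$, subject to the following axioms, where
$\dd^2[f]=\dd[\dd[f]]$:
\begin{description}
\item[\ax{0}] $f(x\oplus y)=f(x)\oplus\dd[f](x,y)$
\item[\ax{1}] $\dd[f+g]=\dd[f]+\dd[g]$, $\dd[0]=0$ and
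  $\dd[\eps(f)]=\eps(\dd[f])$
\item[\ax{2}] $\dd[f](x,y+z)=\dd[f](x,y)+\dd[f](x\oplus y,z)$ and
  $\dd[f](x,0)=0$
\item[\ax{3}] $\dd[1_A]=\pi_1$ and $\dd[\pi_i]=\pi_i\circ\pi_1$
\item[\ax{4}] $\dd[\pair{f}{g}]=\pair{\dd[f]}{\dd[g]}$ and
  $\dd[!_A]={!_{A\times A}}$
\item[\ax{5}] $\dd[g\circ f]=\dd[g]\circ\pair{f\circ\pi_0}{\dd[f]}$
\item[\ax{6}] $\dd^2[f]((x,y),(0,z))=\dd[f](x\oplus y,z)$
\item[\ax{7}] $\dd^2[f]((x,y),(z,0))=\dd^2[f]((x,z),(y,0))$
\end{description}
\end{definition}

When $\eps=0$, the first axiom is vacuous and the other seven define a
\textbf{Cartesian differential category} \cite{bcs}.

\section{Tangent Bundles by Extension}

In this section we prove the theorem. Fix a Cartesian difference category $\X$.
The data of its \textbf{tangent bundle monad} \cite{report} are
\begin{align*}
\T(A)&=A\times A, & \T(h)(x,y)&=(h(x),\dd[h](x,y)),\\
\eta_A(x)&=(x,0), & \mu_A((x,y),(z,w))&=(x,\,y+z+\eps(w)).
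\end{align*}
The two components of a map $f:A\to\T(B)$ are written $f_0,f_1:A\to B$.

\subsection{The Monad}\label{sec:monad}

We use Manes' description of monads by extension operators \cite{manes,moggi}.
In any category, suppose we are given objects $\T(A)$, maps $\eta_A:A\to\T(A)$,
and for each $f:A\to\T(B)$ a map $f^*:\T(A)\to\T(B)$, such that
\begin{equation}\label{eq:triple}
\eta^*=1,\qquad f^*\circ\eta=f,\qquad g^*\circ f^*=(g^*\circ f)^* .
\end{equation}
Then $\T(h)=(\eta\circ h)^*$ and $\mu_A=(1_{\T(A)})^*$ define a monad with unit
$\eta$, and $\mu\circ\T(f)=f^*$.\footnote{This is formal. The laws give
$\T(1)=1$, $\T(h)\circ\eta=\eta\circ h$ and $g^*\circ\T(h)=(g\circ h)^*$. So
$\T$ is a functor, $\eta$ is natural and $\mu\circ\T(f)=f^*$. The first two laws
now give the unit identities. Finally $g^*\circ\mu=(g^*)^*=\mu\circ\T(g^*)$,
which is naturality of $\mu$ for $g=\eta\circ h$ and associativity for $g=1$.}

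In $\X$, we define the \textbf{extension} of $f:A\to\T(B)$ by
\begin{equation}\label{eq:ext}
f^*(x,y)=\big(f_0(x),\ \dd[f_0](x,y)+f_1(x\oplus y)\big).
\end{equation}
For intuition, read $(x,y)$ as an arrow from $x$ to $x\oplus y$, as in
\cite{apo}. Then $f^*$ pushes this arrow forward along $f_0$, and continues
along the arrow that $f$ attaches to the endpoint.

\begin{proposition}\label{prop:monad}
The triple $(\T,\mu,\eta)$ is a monad, and $\mu\circ\T(f)=f^*$ for every
$f:A\to\T(B)$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:ext} gives $(\eta\circ h)^*=\T(h)$ and, by \ax{3},
\[
(1_{\T(A)})^*((x,y),(z,w))=(x,\,z+(y\oplus w))=\mu_A((x,y),(z,w)).
\]
So it is enough to prove \eqref{eq:triple}. We have $\eta^*(x,y)=(x,y)$ by
\ax{3}, and $f^*(x,0)=f(x)$ by \ax{2}.

For the third law, put $k=g^*\circ f$, $a=x\oplus y$ and $u=\dd[f_0](x,y)$. Then
$k_0=g_0\circ f_0$ and $f^*(x,y)=(f_0(x),u+f_1(a))$, while \ax{0} says that
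$f_0(x)\oplus u=f_0(a)$. The first component of $g^*(f^*(x,y))$ is therefore
$k_0(x)$, and the second is
\begin{align*}
&\dd[g_0]\big(f_0(x),u+f_1(a)\big)+g_1\big(f_0(a)\oplus f_1(a)\big)\\
&\quad=\dd[g_0]\big(f_0(x),u\big)+\dd[g_0]\big(f_0(a),f_1(a)\big)
   +g_1\big(f_0(a)\oplus f_1(a)\big) &&\text{(by \ax{2})}\\
&\quad=\dd[k_0](x,y)+k_1(a) &&\text{(by \ax{5}).}
\end{align*}
These are the two components of $k^*(x,y)$. \done
\end{proof}

\subsection{The Kleisli Category}\label{sec:kleisli}

A map $A\to B$ of the Kleisli category $\X_\T$ is a map $A\to\T(B)$ of $\X$. The
identities are the maps $\eta_A$, and by Proposition \ref{prop:monad}
composition is $g\kc f=g^*\circ f$. We give Kleisli maps the operations $+$,
$0$, $\eps$ and $\dd$ that they have as maps of $\X$. This is well typed, since
$\dd[f]:A\times A\to\T(B)$ is a Kleisli map from $A\times A$ to $B$.

For $h:A\to B$ in $\X$, let $\J(h)=\eta\circ h=\pair{h}{0}$. Since
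$f^*\circ\eta=f$, we have
\begin{equation}\label{eq:pure}
f\kc\J(h)=f\circ h .
\end{equation}
In particular, $\J:\X\to\X_\T$ is a functor which is the identity on objects.

\begin{lemma}\label{lem:clac}
The category $\X_\T$ is Cartesian left additive and has $\eps$ as an
infinitesimal extension. Its products are those of $\X$ on objects, with
projections $\J(\pi_i)$ and pairing
\[
\pair{f}{g}^\T=\pair{\pair{f_0}{g_0}}{\pair{f_1}{g_1}} .
\]
The functor $\J$ preserves pairing, $+$, $0$, $\eps$ and $\dd$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext} and \ax{1}, the operator $g\mapsto g^*$ preserves $+$, $0$ and
$\eps$. Hence so does Kleisli precomposition $g\mapsto g^*\circ f$.

The object $\top$ is terminal in $\X_\T$ because $\top\times\top$ is terminal in
$\X$. For a map $f:C\to\T(A\times B)$, \ax{3} gives
$\J(\pi_i)\kc f=\pair{\pi_i\circ f_0}{\pi_i\circ f_1}$. So the function
\[
f\longmapsto\big(\J(\pi_0)\kc f,\ \J(\pi_1)\kc f\big)
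\]
only regroups the four components of $f$. It is therefore a bijection, with
inverse $\pair{-}{-}^\T$, and it preserves $+$, $0$ and $\eps$. This gives the
products and the additivity of the projections, and for $f=\eta$ it gives
$\J(\pi_i)\kc\eps(\eta)=\eps(\J(\pi_i))$.

The last claim is read off from $\J(h)=\pair{h}{0}$, using \ax{4} and $\dd[0]=0$
in the case of $\dd$. \done
\end{proof}

\begin{theorem}\label{thm:main}
For every Cartesian difference category $\X$, the structure above makes $\X_\T$
a Cartesian difference category.
\end{theorem}

\begin{proof}
We sort the axioms into three groups.

\medskip\noindent
\emph{Axioms \ax{1}, \ax{3} and \ax{4}.} The first involves only operations that
$\X_\T$ shares with $\X$. The second is the image under $\J$ of \ax{3} in $\X$.
The third holds because $\dd$ acts separately on each of the four components of
$\pair{f}{g}^\T$, and because $\top$ is terminal.

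\medskip\noindent
\emph{Axioms \ax{0}, \ax{2}, \ax{6} and \ax{7}.} Fix $f:A\to\T(B)$. In each of
these equations, both sides are finite (possibly empty) sums of terms of the
form
\[
\eps^m\big(\dd^n[f]\kc t(x,y,z)\big),\qquad m,n\geq 0,
\]
where the expression $t$ is built from the variables by pairing, $+$, $0$ and
$\eps$. By Lemma \ref{lem:clac}, all these operations commute with Kleisli
precomposition. So we may assume that $x,y,z$ are the three Kleisli projections
out of $A\times(A\times A)$, as the general case follows by precomposing with
$\pair{x}{\pair{y}{z}^\T}^\T$. These projections are $\J(p),\J(q),\J(r)$, where
$p,q,r$ are the projections in $\X$. By Lemma \ref{lem:clac} and
\eqref{eq:pure},
\[
\dd^n[f]\kc t\big(\J(p),\J(q),\J(r)\big)
=\dd^n[f]\kc\J\big(t(p,q,r)\big)
=\dd^n[f]\circ t(p,q,r).
\]
Term by term, the required equation is thus the same axiom in $\X$, for the map
$f:A\to\T(B)$ and the arguments $p,q,r$.

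\medskip\noindent
\emph{Axiom \ax{5}.} For any map $h$ of $\X$, splitting $(z,w)$ as $(z,0)+(0,w)$
and applying \ax{2} and then \ax{6} gives
\[
\dd^2[h]((x,y),(z,w))=\dd^2[h]((x,y),(z,0))+\dd[h](x\oplus(z+y),w).
\]
By \ax{7} the right-hand side is symmetric in $y$ and $z$, so
\begin{equation}\label{eq:sym}
\dd^2[h]((x,y),(z,w))=\dd^2[h]((x,z),(y,w)).
\end{equation}
Now let $g:B\to\T(C)$. By \eqref{eq:ext},
$g^*=\pair{g_0\circ\pi_0}{\dd[g_0]+g_1\circ(\pi_0\oplus\pi_1)}$. We
differentiate this with \ax{1} and \ax{3}--\ax{5}, and compare the result with
\eqref{eq:ext} applied to $\dd[g]=\pair{\dd[g_0]}{\dd[g_1]}$:
\begin{equation}\label{eq:two}
\begin{aligned}
&\dd[g^*]((x,y),(z,w))\\
&\qquad=\big(\dd[g_0](x,z),\ \dd^2[g_0]((x,y),(z,w))
   +\dd[g_1](x\oplus y,z\oplus w)\big),\\
&\dd[g]^*((x,z),(y,w))\\
&\qquad=\big(\dd[g_0](x,z),\ \dd^2[g_0]((x,z),(y,w))
   +\dd[g_1](x\oplus y,z\oplus w)\big).
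\end{aligned}
\end{equation}
These agree by \eqref{eq:sym}. As $((x,z),(y,w))=\pair{(x,y)}{(z,w)}^\T$, this
says that $\dd[g^*]\circ\pair{a}{b}=\dd[g]\kc\pair{a}{b}^\T$ for all parallel
maps $a,b$ into $\T(B)$. For $f:A\to\T(B)$, the chain rule of $\X$ and
\eqref{eq:pure} now give
\[
\dd[g\kc f]=\dd[g^*]\circ\pair{f\circ\pi_0}{\dd[f]}
=\dd[g]\kc\pair{f\kc\J(\pi_0)}{\dd[f]}^\T ,
\]
which is \ax{5} in $\X_\T$. \done
\end{proof}

The two identities in the last step are known. Equation \eqref{eq:sym} is axiom
\ax{7.a} of \cite{report}, and its derivation adapts the one for $\eps=0$ in
\cite{cc,manzyuk}. The agreement of the two lines of \eqref{eq:two} is a form of
the exchange identity of \cite{report}, which is used there for five of the
axioms and here for one.

The consequences drawn in \cite{report} follow at once. Recall that $f$ is
\textbf{linear} when $\dd[f]=f\circ\pi_1$, and \textbf{$\eps$-linear} when
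$\eps(f)$ is linear.

\begin{corollary}
If $\X$ is a Cartesian differential category, then so is $\X_\T$. In general, a
Kleisli map $f$ is linear (or $\eps$-linear) in $\X_\T$ exactly when $f_0$ and
$f_1$ are so in $\X$.
\end{corollary}

\begin{proof}
If $\eps=0$ in $\X$, then $\eps=0$ in $\X_\T$. For the second claim,
$f\kc\J(\pi_1)=f\circ\pi_1$ by \eqref{eq:pure}, and both $\dd$ and $\eps$ act
componentwise. \done
\end{proof}

\subsection{Another Look at the Second-Order Axioms}\label{sec:sharp}

Here we record exactly how much second-order information the Kleisli chain rule
needs.

\begin{proposition}\label{prop:sharp}
Assume only that $\X$ satisfies \ax{0}--\ax{5}. Then $(\T,\mu,\eta)$ is a monad
and $\X_\T$ satisfies \ax{0}--\ax{4}. Moreover, $\X_\T$ satisfies \ax{5} if and
only if \eqref{eq:sym} holds for every map $h$ of $\X$.
\end{proposition}

\begin{proof}
Axioms \ax{6} and \ax{7} were used only to obtain their own Kleisli versions and
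to derive \eqref{eq:sym}. This proves everything but the ``only if'' part. For
that, regard $f=1_{\T(A)}$ as a Kleisli map from $\T(A)$ to $A$, and let
$g=\J(h)$ for $h:A\to B$. The Kleisli chain rule reads
$\dd[g^*]=\dd[g]^*\circ\pair{\pi_0}{\pi_1}^\T$, so the two expressions in
\eqref{eq:two} are equal. Since $g_0=h$ and $g_1=0$, their second components
give \eqref{eq:sym}. \done
\end{proof}

\begin{example}
Take real vector spaces and arbitrary functions, fix a real number $s\neq0,1$,
and set $\eps(f)=sf$ and $\dd[f](x,y)=(f(x+sy)-f(x))/s$. Axioms \ax{0}--\ax{5}
hold by direct substitution, and so does \eqref{eq:sym}, because
\[
s^2\,\dd^2[f]((x,y),(z,w))=f(x+sy+sz+s^2w)-f(x+sy)-f(x+sz)+f(x).
\]
Axiom \ax{6} fails: for $f(x)=x^2$ on $\mathbb{R}$ we have
$\dd^2[f]((0,0),(0,1))=s^2$, whereas $\dd[f](0,1)=s$. So difference quotients of
step $s$ do not form a Cartesian difference category. By Proposition
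\ref{prop:sharp}, they still have a tangent bundle monad whose Kleisli category
satisfies \ax{0}--\ax{5}.
\end{example}

\section{Conclusions and Future Work}

The theorem of Alvarez-Picallo and Lemay comes down to two calculations with the
extension operator \eqref{eq:ext}. Extensions compose, which gives the monad,
and extension commutes with $\dd$, which gives the Kleisli chain rule. All other
axioms are inherited from the base category.

The journal version \cite{journal} also studies the Eilenberg--Moore category of
$\T$ and the Cartesian closed case, and it is natural to ask whether extension
operators shorten those arguments too. The example above suggests a second
question, namely how much of the theory survives when \ax{6} and \ax{7} are
replaced by the single equation \eqref{eq:sym}.

\end{document}
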